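\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\lp}{\Lambda}
\newcommand{\N}{\mathsf{N}}
\newcommand{\HS}{H_{\sphere^1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A short proof of the Berger conjecture for spheres]
{A short proof of the Berger conjecture for spheres of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radeschi and Wilking proved that if all geodesics on a topological sphere of
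dimension at least four are closed, then the prime ones have the same length.
We give a short proof of their theorem. The main step is a descent along
$p$-fold iteration of loops, which shows that the energy functional is perfect
for integral $\sphere^1$-equivariant cohomology. The orientability of the
negative bundles, which the original proof has to establish beforehand, comes
out as a corollary.
\end{abstract}

\maketitle

\tableofcontents

A Riemannian metric is called \emph{Besse} if each of its geodesics is closed.
Spheres carry many such metrics besides the round one, as has been known since
the work of Zoll; see \cite{Be}. By a theorem of Wadsley \cite{Wad}, the unit
speed geodesics of a Besse metric have a common period. Berger conjectured that
on a simply connected manifold they even have the same least period, that is,
all prime closed geodesics are equally long.

Gromoll and Grove \cite{GG} settled the case of the $2$-sphere. Dimension three
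was studied by Olsen \cite{Ols}, and a solution in that dimension is given in a
recent preprint of Dittmer \cite{Dit}. For the remaining spheres the conjecture
is the following theorem, of which we give a new proof.

\begin{theorem}[Radeschi--Wilking \cite{RW}]\label{T:main}
Let $M$ be a smooth manifold homeomorphic to $\sphere^n$, $n\geq 4$. Then the
prime closed geodesics of any Besse metric on $M$ all have the same length.
\end{theorem}

The argument of \cite{RW}, which to our knowledge is the only one in the
literature, uses the energy as a Morse-Bott function on the free loop space
$\lp$ of $M$. Its longest part shows that the negative bundles are orientable,
by deforming curvature operators and following the real eigenvalues of the
Poincar\'e maps. Orientability is then used to show that the energy is perfect
for rational $\sphere^1$-equivariant cohomology. The same order is followed for
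convex contact spheres in \cite{MR}.

We reverse this order. Let $\lp^a\subseteq\lp$ denote the sublevel set of the
energy just above $a^2$. With no information on the negative bundles of the
exceptional geodesics, we prove the following integral form of perfectness.

\begin{theorem}\label{T:perfect}
Let $M$ be as in Theorem \ref{T:main}, with a Besse metric. Then for all real
numbers $0\leq a<b$,
\[
\HS^q(\lp^b,\lp^a;\ZZ)=0\qquad\text{whenever } q\equiv n \pmod 2.
\]
\end{theorem}

A non-orientable negative bundle would produce $2$-torsion in one of these
groups, so we obtain at once:

\begin{corollary}\label{C:orient}
For such a metric, the negative bundles of the energy are orientable.
\end{corollary}

Scale the metric so that $1$ is a common period. The proof of Theorem
\ref{T:perfect} has three ingredients.
\begin{enumerate}
\item \emph{Integer levels}: when $a$ and $b$ are integers, the theorem follows
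from the round case and elementary index estimates.
\item \emph{Descent}: for any prime $p$, the $p$-local statement for $(pa,pb)$
implies the $p$-local statement for $(a,b)$.
\item \emph{Density}: $\ZZ[1/p]$ is dense in $\RR$, so descent from the integer
levels reaches every pair of sublevel sets.
\end{enumerate}

Several ideas are taken from \cite{RW}: comparing indices with those at a
multiple of the common period, the surjectivity argument behind Proposition
\ref{P:integer}, the use of the Gysin sequence \eqref{E:Gysin} to detect
cohomology through $p$-fold iterates, and the final contradiction with Smith
theory. There the iterates enter through one large prime, adapted to a shortest
offending critical manifold. What is new here is the descent for whole sublevel
sets and for every prime, including $2$, which makes an independent proof of
orientability unnecessary. We also do without the general index parity theorem
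of \cite{Wil} and the index formula in terms of the Poincar\'e map. In
dimension three, Olsen \cite{Ols} already deduced orientability from (rational)
perfectness, by a different argument. The descent is an instance of Borel's
localization. It is similar in spirit to the use of Smith inequalities
\cite{SZ} by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, who pass from special
action levels of a Reeb flow to arbitrary ones. The orientability and
perfectness theorems of \cite{RW} also cover Besse manifolds other than
spheres, and we do not reprove them in that generality.

Section \ref{S:setup} fixes notation and states the standard facts that we use.
Section \ref{S:round} treats the round sphere and Section \ref{S:index} the
index estimates. Theorem \ref{T:perfect} and Corollary \ref{C:orient} are
proved in Section \ref{S:perfect}, and Theorem \ref{T:main} in Section
\ref{S:main}. No result of \cite{RW} is assumed.

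\section{The free loop space and its critical manifolds}\label{S:setup}

Throughout, $M$ is a topological sphere of dimension $n\geq4$ with a Besse
metric. By Wadsley's theorem we may scale the metric so that the geodesic flow
$\phi$ on the unit tangent bundle $T^1M$ satisfies $\phi_1=\mathrm{id}$. Being
an $\sphere^{n-1}$-bundle over $M$, the manifold $T^1M$ is simply connected,
and its cohomology is concentrated in degrees $0$, $n-1$, $n$, $2n-1$.
Coefficients are in $\ZZ$ unless stated otherwise.

Let $\sphere^1=\RR/\ZZ$, let $\lp$ be the Hilbert manifold of $H^1$-maps
$c\colon\sphere^1\to M$, and let $E(c)=\int_0^1|\dot c|^2$. The group
$\OO(2)\supset\sphere^1$ acts on $\lp$ by reparametrization and preserves $E$.
We identify $M$ with the constant loops, and write $c^m(\tau)=c(m\tau)$.

\subsection{Critical manifolds}
The map $c\mapsto\dot c(0)/t$ identifies the set $K_t\subset\lp$ of closed
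geodesics of length $t>0$ with the fixed point set of $\phi_t$. In particular
$K_k\cong T^1M$ for integers $k\geq1$. The flow is a circle action on a closed
manifold without fixed points, so it has finitely many isotropy groups, all of
them finite. Hence the lengths that occur form a discrete set of rational
numbers, and each $K_t$ is a finite union of closed manifolds. Its tangent
space is the fixed space of $d\phi_t$, which is the space of periodic Jacobi
fields, that is, the kernel of the Hessian of $E$. Thus $E$ is a Morse-Bott
function, as observed in \cite{Wil}.

A \emph{critical manifold of length $t$} is a connected component $C$ of $K_t$.
Its \emph{negative bundle} $\N_C\to C$ is the sum of the negative eigenspaces
of the Hessian. The rank of $\N_C$ is the index $\ind C$, also written $\ind c$
for $c\in C$.

\begin{lem}\label{L:contact}
A critical manifold $C$ has odd dimension $2d+1$, and $\HS^{2j}(C;\QQ)\neq0$
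for $0\leq j\leq d$.
\end{lem}

\begin{proof}
Let $t$ be the length of $C$, let $\alpha$ be the canonical contact form of
$T^1M$, and put $\omega=d\alpha$. At a point of $C$, the map $d\phi_t$ is a
symplectic automorphism of $(\ker\alpha,\omega)$ of finite order, so its fixed
space is symplectic. Hence $\alpha$ restricts to a contact form on $C$,
$\dim C=2d+1$, and $\int_C\alpha\wedge\omega^d\neq0$. The circle acts on $C$
with finite isotropy, so $\HS^*(C;\RR)$ is the cohomology of basic forms. If
the basic form $\omega^d$ were equal to $d\beta$ with $\beta$ basic, then
$\int_C\alpha\wedge\omega^d=\int_C\omega\wedge\beta=0$, because a basic form of
top degree vanishes. So $[\omega]^j\neq0$ for $j\leq d$.
\end{proof}

\subsection{Sublevel sets}
For $a\geq0$ and $t>0$ put
\[
\lp^a=\{E\leq(a+\epsilon)^2\},\qquad \lp^{<t}=\{E\leq(t-\epsilon)^2\},
\]
where $\epsilon>0$ is so small that no closed geodesic has length in
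$(a,a+\epsilon]$, respectively in $[t-\epsilon,t)$. Up to equivariant
deformation these sets do not depend on $\epsilon$, and $\lp^0$ deforms onto
$M$.

By equivariant Morse-Bott theory \cite[\S2.4]{Kli}, \cite{Hin}, $\lp^t$ is
$\sphere^1$-homotopy equivalent to $\lp^{<t}$ with the disc bundles $D\N_C$ of
the critical manifolds of length $t$ attached along their boundaries. Thus, in
ordinary as well as in equivariant cohomology,
\[
H^*(\lp^t,\lp^{<t})=\bigoplus_{C\subseteq K_t}H^*(D\N_C,\partial D\N_C).
\]
We call the summand belonging to $C$ its \emph{contribution}. It has the
following properties.
\begin{itemize}
\item It vanishes in degrees $<\ind C$.
\item In ordinary cohomology it vanishes in degrees $>\ind C+\dim C$.
\item In rational equivariant cohomology it vanishes in degrees
$\geq\ind C+\dim C$, since $\sphere^1$ acts on $D\N_C$ with finite isotropy.
\item If $\N_C$ is orientable, or the coefficients are $\ZZ_2$, it is the
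cohomology of $C$ shifted up by $\ind C$.
\end{itemize}
If no critical manifold of length in $(a,b]$ contributes in degree $q$, then
the cohomology of $(\lp^b,\lp^a)$ vanishes in that degree. This also holds for
$\lp^\infty=\lp$, because the index tends to infinity with the length (Lemma
\ref{L:gap}).

A compact smooth $\sphere^1$-manifold with boundary is a finite $\sphere^1$-CW
pair \cite{Ill}. Hence, for finite $a$, the space $\lp^a$ has the equivariant
homotopy type of a finite $\sphere^1$-CW complex. In particular its cohomology,
ordinary or equivariant, is finitely generated in each degree.

\section{The free loop space of the round sphere}\label{S:round}

Here we compute the groups of $(\lp,M)$ that will be needed. We begin with an
exact sequence that is used again in Section \ref{S:perfect}.

Let $u\in H^2(B\sphere^1)$ be the standard generator. For a pair $Y$ of
$\sphere^1$-spaces and an integer $m\geq1$, let $Y^{(m)}$ be the same pair with
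$\tau\in\sphere^1$ acting as $m\tau$. Let the torus $\sphere^1\times\sphere^1$
act on $Y$ through the first factor. Its equivariant cohomology is
$\HS^*(Y)[v]$, where $v$ has degree $2$. The subgroup $\{(m\tau,\tau)\}$ is the
kernel of the character $(\sigma,\tau)\mapsto\sigma-m\tau$. Therefore the Borel
construction of $Y^{(m)}$ is a circle bundle over that of the torus, with Euler
class $\pm(u-mv)$. Its Gysin sequence, for any coefficient ring, is
\begin{equation}\label{E:Gysin}
\cdots\lra\HS^*(Y)[v]\xrightarrow{\ u-mv\ }\HS^*(Y)[v]\lra
\HS^*(Y^{(m)})\lra\cdots.
\end{equation}

\begin{lem}\label{L:round}
Put $b_j=\dim\HS^{n-1+j}(\lp,M;\QQ)$.
\begin{enumerate}
\item $\HS^q(\lp,M)=0$ for $q\equiv n\pmod 2$.
\item $H^q(\lp,M;\ZZ_2)=0$ for $q<2n-2$, $q\neq n-1$.
\item For even $j$ with $0\leq j\leq 2n-4$, we have $b_j=1$ if $j\neq n-1$, and
$b_j=2$ if $j=n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
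The inclusion of $\lp$ in the space of continuous loops is equivariant and is a
homotopy equivalence \cite[Thm.~1.2.10]{Kli}. So these groups depend only on
the homeomorphism type of $M$, and we may take $M$ to be the round sphere with
great circles of length $1$. Its critical manifolds are the
$K_k\cong K_1^{(k)}$, $k\geq1$, of index $(2k-1)(n-1)$; see \cite{Zil}, or
Lemma \ref{L:gap}(a). They are simply connected, so their negative bundles are
orientable.

The circle acts freely on $K_1=T^1\sphere^n$, and the quotient is the complex
quadric $Q$ of complex dimension $n-1$. The cohomology $\HS^*(K_1)=H^*(Q)$ is
torsion free and lies in even degrees. Looking at the highest power of $v$ one
sees that $u-kv$ is injective on $H^*(Q)[v]$. By \eqref{E:Gysin}, $\HS^*(K_k)$
is its cokernel and so lies in even degrees. This gives (1).

For $k\geq2$ the index of $K_k$ is at least $3n-3$. Hence in degrees
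$\leq 3n-5$ the cohomology of $(\lp,M)$, ordinary or equivariant, is that of
$K_1$ shifted by $n-1$. This gives (2). It also gives (3), since the even Betti
numbers of $Q$ are $1$, except for the middle one, which is $2$ when $n$ is
odd.
\end{proof}

\section{Index estimates}\label{S:index}

The first lemma is a weak form of the index gap of \cite{RW}. It needs only
the Morse index theorem for geodesics with fixed endpoints.

\begin{lem}\label{L:gap}
There is an integer $\mu>0$ such that, for every integer $k\geq1$ and every
critical manifold $C$ of length $t$:
\begin{enumerate}
\item[(a)] if $t=k$, then $\ind C=k\mu-(n-1)$;
\item[(b)] if $t<k$, then $\ind C+\dim C\leq k\mu+1$;
\item[(c)] if $t>k$, then $\ind C\geq k\mu+\ind C'$ for some critical manifold
$C'$ of length $t-k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\colon\RR\to M$ be the unit speed parametrization of a geodesic in
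$C$. Consider the index form
\[
I(X,Y)=\int\langle X',Y'\rangle-\langle R(X,\dot\gamma)\dot\gamma,Y\rangle
\]
on two kinds of spaces of normal $H^1$-fields along $\gamma$: the space $V_t$
of fields on $[0,t]$ with $X(0)=X(t)$, and the space $D_{[a,b]}$ of fields on
$[a,b]$ that vanish at both ends. On $V_t$ it has index $\ind C$ and nullity
$\dim C-1$. On $D_{[a,b]}$ its index is the number of points in $(a,b)$
conjugate to $a$, counted with multiplicity, and its nullity is the
multiplicity of $b$.

Let $\mu$ be the number of points in $(0,1]$ conjugate to $0$. Since
$\phi_1=\mathrm{id}$, all normal Jacobi fields have period $1$. So on
$D_{[0,k]}$ the form $I$ has nullity $n-1$ and index $k\mu-(n-1)$.

(a) The normal Jacobi fields lie in the kernel of $I$ on $V_k$, and together
with $D_{[0,k]}$ they span $V_k$. Hence $I$ has the same index on $V_k$ as on
$D_{[0,k]}$. Since $K_1$ is connected, this also shows that $\mu$ depends
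neither on $\gamma$ nor on its initial point.

(b) The subspace $D_{[0,t]}\subset V_t$ has codimension $n-1$. Index and
nullity on it add up to the number of conjugate points in
$(0,t]\subset(0,k)$, which is at most $k\mu-(n-1)$. So index and nullity on
$V_t$ add up to at most $k\mu$.

(c) The number $s=t-k$ is a period of $\gamma$. Let $C'$ be the critical
manifold containing $\gamma|_{[0,s]}$. Choose a negative definite subspace
$U\subset V_s$ of dimension $\ind C'$, and a negative semidefinite subspace
$W\subset D_{[s,t]}$ of dimension $k\mu$. Extend each $Z\in W$ by zero. Extend
each $X\in U$ to $\tilde X\in V_t$ by the Jacobi field $J$ on $[s,t]$ with
$J(s)=X(s)$ and $J'(s)=0$; by periodicity, $J(t)=X(0)$ and $J'(t)=0$.
Integration by parts on $[s,t]$ gives
\[
I(\tilde X+Z,\tilde X+Z)=I(X,X)+I(Z,Z)\leq0 .
\]
If $\tilde X+Z$ lies in the kernel of $I$ on $V_t$, this forces $X=0$. Then $Z$
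is a Jacobi field on $[0,t]$ that vanishes on $[0,s]$, so $Z=0$. We have found
a negative semidefinite subspace of $V_t$ of dimension $k\mu+\ind C'$ that
meets the kernel trivially. Such a subspace projects injectively to the
negative space, and (c) follows.
\end{proof}

The parity statement below is a special case of the index parity theorem of
\cite{Wil}. Since $T^1M$ is simply connected it has a short proof, by Bott's
method \cite{Bott} of decomposing the fields along an iterate.

\begin{lem}\label{L:parity}
Every nonconstant closed geodesic $c$ satisfies $\ind c\leq\ind c^m$ for all
$m\geq1$, and
\[
\ind c\equiv n-1\pmod 2,\qquad \ind c\geq n-1.
\]
\end{lem}

\begin{proof}
The element $1/m\in\sphere^1$ fixes $c^m$. It acts on the fields along $c^m$ by
an isometry $g$ that preserves the Hessian. The fields fixed by $g$ are the
iterates of fields along $c$, and iteration multiplies the Hessian by $m^2$. So
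$\ind c$ is the dimension of the fixed space of $g$ in the negative space at
$c^m$. In particular $\ind c\leq\ind c^m$.

Now choose $m$ so that the length of $c^m$ is an even integer $k$. The negative
bundle over $K_k\cong T^1M$ is orientable and $\sphere^1$ is connected, so $g$
preserves the orientation of the negative space at $c^m$. Its fixed space
therefore has even codimension, and
$\ind c\equiv k\mu-(n-1)\equiv n-1\pmod2$.

Finally let $i$ be the least index of a critical manifold. By Lemma
\ref{L:gap}(c) there is a greatest length $t$ at which it occurs. By parity,
all longer critical manifolds have index $\geq i+2$. With $\ZZ_2$ coefficients
we have $H^{i-1}(\lp^{<t},M)=0$, and hence
\[
0\neq H^i(\lp^t,\lp^{<t})\hookrightarrow H^i(\lp^t,M)\cong H^i(\lp,M).
\]
Lemma \ref{L:round}(2) gives $i\geq n-1$.
\end{proof}

\section{Perfectness and orientability}\label{S:perfect}

We prove Theorem \ref{T:perfect} first at integer levels, and then divide the
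levels by powers of a prime.

\subsection{Integer levels}

\begin{prop}\label{P:integer}
For integers $0\leq l<k$ we have $\HS^q(\lp^k,\lp^l)=0$ whenever
$q\equiv n\pmod2$.
\end{prop}

\begin{proof}
We claim that for every integer $k\geq0$ and every $q$ the restriction
\[
\rho_k\colon\HS^q(\lp,M)\lra\HS^q(\lp^k,M)
\]
is onto. This is trivial for $k=0$, so let $k\geq1$. By Lemmas \ref{L:gap}(c)
and \ref{L:parity}, critical manifolds of length $>k$ have index at least
$k\mu+n-1\geq k\mu+3$. Thus for $q\leq k\mu+1$ we have
$\HS^{q+1}(\lp,\lp^k)=0$, and $\rho_k$ is onto in degree $q$.

Let $q\geq k\mu+2$. By Lemma \ref{L:gap}(b), the ordinary cohomology of
$(\lp^{<k},M)$ vanishes above degree $k\mu+1$. By Lemma \ref{L:gap}(a),
\[
H^q(\lp^k,\lp^{<k})\cong H^{q-k\mu+n-1}(T^1M),
\]
where the degree on the right is at least $n+1$. It follows that
$H^q(\lp^k,M)$ is $\ZZ$ for $q=k\mu+n$ and zero otherwise. On the other hand,
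$\HS^{k\mu+n}(\lp^k,M)$ is a torsion group, because
$\ind C+\dim C\leq k\mu+n$ for all $C$ of length $\leq k$. In either case the
second arrow vanishes in the usual Gysin sequence
\[
\HS^{q-2}(\lp^k,M)\xrightarrow{\ u\ }\HS^q(\lp^k,M)\lra H^q(\lp^k,M).
\]
So multiplication by $u$ is onto. Since $\rho_k$ commutes with $u$, the claim
follows by induction on $q$.

Now let $q\equiv n\pmod 2$ and consider the exact sequence
\[
\HS^{q-1}(\lp^k,M)\to\HS^{q-1}(\lp^l,M)\to\HS^q(\lp^k,\lp^l)\to\HS^q(\lp^k,M).
\]
The first arrow is onto because $\rho_l$ is. The last group is zero by Lemma
\ref{L:round}(1), because $\rho_k$ is onto.
\end{proof}

\subsection{Descent}
Let $p$ be a prime, and let $\ZZ_{(p)}$ be the ring of rational numbers with
denominator prime to $p$.

\begin{prop}\label{P:descent}
Let $0\leq a<b$. If $\HS^q(\lp^{pb},\lp^{pa};\ZZ_{(p)})=0$ for all
$q\equiv n\pmod2$, then $\HS^q(\lp^{b},\lp^{a};\ZZ_{(p)})=0$ for all
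$q\equiv n\pmod2$.
\end{prop}

\begin{proof}
All coefficients are in $\ZZ_{(p)}$. Put $Y=(\lp^b,\lp^a)$. The loops fixed by
$\ZZ_p\subset\sphere^1$ are the $p$-fold iterates, and $E(c^p)=p^2E(c)$. So
$c\mapsto c^p$ identifies $Y^{(p)}$ equivariantly with the fixed point set of
$\ZZ_p$ in $(\lp^{pb},\lp^{pa})$.

For a finite $\sphere^1$-CW complex, restriction to the fixed point set of
$\ZZ_p$ is an isomorphism on $\HS^q$ for all large $q$. Indeed, each of the
finitely many remaining cells has the form $(\sphere^1/\ZZ_m)\times D^i$ with
$p\nmid m$, and contributes $H^{*-i}(B\ZZ_m)$, which vanishes outside degree
$i$. Applying this to $\lp^{pa}$ and $\lp^{pb}$ and using the five lemma, we
get $\HS^q(Y^{(p)})=0$ for all large $q\equiv n\pmod2$. By \eqref{E:Gysin},
multiplication by $u-pv$ maps onto $\HS^*(Y)[v]$ in these degrees.

Suppose the conclusion fails, and let $q\equiv n\pmod2$ be the least degree
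with $\HS^q(Y)\neq0$. Let $y\in\HS^q(Y)$. For large $j$ we can write
\[
y\,v^j=(u-pv)\sum_i y_iv^i,\qquad y_i\in\HS^{q+2(j-1-i)}(Y).
\]
The coefficient of $v^j$ gives $y=uy_j-py_{j-1}$, and $y_j\in\HS^{q-2}(Y)=0$.
Thus $\HS^q(Y)=p\,\HS^q(Y)$. A finitely generated $\ZZ_{(p)}$-module with this
property is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:perfect}]
Fix a prime $p$. Increasing $a$ and $b$ slightly does not change the
equivariant homotopy type of $(\lp^b,\lp^a)$, so we may assume that $p^ra$ and
$p^rb$ are integers for some $r$. Let $q\equiv n\pmod 2$. Proposition
\ref{P:integer} and $r$ applications of Proposition \ref{P:descent} give
$\HS^q(\lp^b,\lp^a)\otimes\ZZ_{(p)}=0$. This holds for every $p$, so
$\HS^q(\lp^b,\lp^a)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:orient}]
Let $C$ be a critical manifold of length $t$ and index $i$. Then
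$i+1\equiv n\pmod2$ by Lemma \ref{L:parity}. So by Theorem \ref{T:perfect} the
summand $\HS^{i+1}(D\N_C,\partial D\N_C)$ of $\HS^{i+1}(\lp^t,\lp^{<t})$ is
zero. By the Bockstein sequence, the equivariant mod $2$ Thom class of $\N_C$
lifts to an integral class. On every fibre the lift is an odd, hence nonzero,
multiple of a generator. It therefore orients $\N_C$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

It remains to examine the critical manifold of lowest index. This part follows
\cite{RW}, and is arranged so that both parities of $n$ are handled together.

By Theorem \ref{T:perfect}, the connecting maps in the equivariant cohomology
sequences of the triples $(\lp^t,\lp^{<t},M)$ vanish. With Corollary
\ref{C:orient} and the Thom isomorphism, this gives
\[
b_j=\sum_C\dim\HS^{\,n-1+j-\ind C}(C;\QQ),
\]
where the sum runs over all critical manifolds. We combine this with Lemma
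\ref{L:contact}, and record one more observation.
\begin{enumerate}
\item[(A)] \emph{A critical manifold of index $n-1+j$ and dimension $2d+1$ adds
at least $1$ to each of $b_j,b_{j+2},\dots,b_{j+2d}$.}
\item[(B)] \emph{A critical manifold that is the only one of its index is
invariant under $\OO(2)$ and has dimension at least $3$.}
\end{enumerate}
The invariance in (B) holds because $\OO(2)$ preserves the index. No reflection
$\tau\mapsto\tau_0-\tau$ fixes a nonconstant geodesic $c$, as this would force
$\dot c(\tau_0/2)=0$. So an $\OO(2)$-invariant critical manifold is not a
single $\sphere^1$-orbit, and its odd dimension is at least $3$.

\medskip\noindent\textbf{Step 1.} \emph{There is exactly one critical manifold
$C$ of index $n-1$. It consists of prime geodesics, and $\OO(2)$ acts freely on
it.}

All indices are at least $n-1$, so the number of critical manifolds of index
$n-1$ is $b_0=1$. If $c^m\in C$, then $n-1\leq\ind c\leq\ind c^m=n-1$ by Lemma
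\ref{L:parity}. Thus $c\in C$, and $m=1$ because $c$ and $c^m$ have the same
length. So $\sphere^1$ acts freely on $C$. By (B) the reflections also act on
$C$, and they have no fixed points.

\medskip
Write $\dim C=2d+1$. If $d=n-1$, then $C$ corresponds to all of $T^1M$. In that
case every unit vector is tangent to a prime geodesic in $C$, and the theorem
holds. In view of (B), we assume from now on that
\[
1\leq d\leq n-2,
\]
and derive a contradiction.

\medskip\noindent\textbf{Step 2.} \emph{Every critical manifold $C'\neq C$ has
index at least $n+d+1$.}

Otherwise $\ind C'=n-1+j$ with $j$ even and $0<j\leq d+1$. Since $j\leq2d$,
both $C$ and $C'$ add to $b_j$. By Lemma \ref{L:round}(3), this is possible
only if $j=n-1$ and $b_j=2$. Then $n$ is odd, so $n\geq5$; moreover $d=n-2$,
and $C'$ is the only critical manifold of its index. By (B) and (A), $C'$ adds
to $b_{n+1}$. So does $C$, because $n+1\leq2n-4=2d$. This contradicts
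$b_{n+1}=1$.

\medskip\noindent\textbf{Step 3.} \emph{$C$ has the mod $2$ cohomology of a
sphere.}

By Step 2, no critical manifold other than $C$ contributes in degrees
$\leq n+d$. Hence
\[
H^j(C;\ZZ_2)\cong H^{n-1+j}(\lp,M;\ZZ_2)\qquad\text{for }j\leq d.
\]
Since $d\leq n-2$, Lemma \ref{L:round}(2) shows that these groups vanish for
$1\leq j\leq d$. By Poincar\'e duality, $H^j(C;\ZZ_2)=0$ for
$d+1\leq j\leq2d$ as well.

\medskip
By Smith's theorem \cite[Thm.~III.8.1]{Bre}, the group $\ZZ_2\times\ZZ_2$
cannot act freely on a closed manifold with the mod $2$ cohomology of a sphere.
But $\ZZ_2\times\ZZ_2\subset\OO(2)$ acts freely on $C$ by Step 1. This
contradiction proves Theorem \ref{T:main}. \qed

\end{document}
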